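\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{As}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\xb}{\bar x}
\newcommand{\eps}{\varepsilon}
\newcommand{\Let}{\coloneqq}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

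\title{The Computational Price of Imperfect Information in Inverse Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An observer wants to predict the decisions of an agent who minimizes an unknown convex objective, but sees only corrupted versions of past decisions. Minimizing the prediction error on the data is consistent but NP-hard, while the usual convex losses are tractable but inconsistent. We determine the mean squared prediction error that is attainable in polynomial time. For normalized $\gamma$-strongly convex problems that are affine in $d$ parameters, with $N$ samples, noise level $\sigma$ and model error $\nu$, it equals $\min\{1,(\nu+\sigma/\sqrt N)/\gamma+1/N\}$ up to a polynomial in $d$ and logarithmic factors. Exhaustive search attains order $\nu^2+d/N$ under sub-Gaussian noise, so tractability costs a square root. The upper bound needs neither identifiability nor knowledge of the noise distribution, and it extends to monotone games. The lower bound holds for all estimators that output an objective function unless $\mathrm{NP}=\mathrm{RP}$, and for all predictors if learning parity with noise is hard. We also prove that no convex loss is consistent, even for quadratic objectives in two variables.
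\end{abstract}

\maketitle

\section{Introduction}

Inverse optimization infers an objective function from the decisions it produces. An agent receives a signal, such as a vector of prices, and responds by solving an optimization problem whose constraints are public and whose objective is not. An observer records signals and responses and wants to predict the response to the next signal. Models of this kind are used for consumer demand, traffic, energy markets and medical treatment planning; see the survey~\cite{CMZ}.

Early work explains a single optimal decision~\cite{AO}. For many exactly observed decisions there are now tight generalization bounds~\cite{FMSM} and, for linear objectives, efficient online algorithms with optimal regret~\cite{GGL}. Real observations are rarely exact, however. Mohajerin Esfahani, Shafieezadeh-Abadeh, Hanasusanto and Kuhn~\cite{MSHK} distinguish three kinds of imperfect information: measurement noise, model uncertainty and bounded rationality. They identify the \emph{predictability loss}, the squared distance between the predicted and the observed decision, as the quantity that matters to the observer. As it leads to an NP-hard bilevel program, they minimize a convex surrogate, the \emph{suboptimality loss}, and bound the former by the latter. The KKT loss~\cite{KWB} and the first-order loss~\cite{BGP} are earlier convex surrogates, and~\cite{FPP} extends the suboptimality loss to games.

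Under noise these surrogates do not drive the prediction error to zero. Aswani, Shen and Siddiq~\cite{ASS} prove that the KKT and first-order losses are inconsistent and that the bilevel program is consistent. Their two consistent algorithms either enumerate the parameter space or first denoise the responses by kernel regression on the signals, and both steps suffer from the curse of dimensionality. The online method of~\cite{DCZ} solves a bilevel subproblem in each round. The Fenchel--Young loss of~\cite{LWCM} is convex and tolerates noise, but its guarantees concern objectives whose unknown part is linear in the decision.

In summary, two basic questions have to our knowledge remained open. Can a convex objective with unknown curvature be learned from noisy decisions with polynomial time and polynomially many samples? And how much accuracy must be given up for tractability? This paper answers both. Its contributions are the following.

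\begin{enumerate}[label=$\bullet$,itemsep=1mm,topsep=1mm,leftmargin=7mm]
\item We give a polynomial-time estimator that is consistent for the predictability loss. It applies to affinely parameterized strongly convex objectives and strongly monotone games, any distribution of signals, and any centered noise of bounded variance. Its error bound is dimension-free and also accounts for model uncertainty and bounded rationality (Theorem~\ref{thm:sa}). No estimator that minimizes a convex empirical loss has this consistency property (Proposition~\ref{prop:convex}).

\item We identify the best error attainable in polynomial time as a joint function of the sample size, the noise level, the model error and the curvature, up to a polynomial in the dimension and logarithmic factors (Theorem~\ref{thm:main}). For unit noise and curvature it is the square root of the error bound for exhaustive search. The lower bounds are conditional on $\mathrm{NP}\ne\mathrm{RP}$ or on the hardness of learning parity with noise (LPN).

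\item Assuming LPN, we show that the rate $N^{-1/2}$ cannot be improved even for a well-conditioned, correctly specified quadratic program with known Gaussian noise (Theorem~\ref{thm:well}). For linear programs, exponentially small noise already makes prediction intractable (Corollary~\ref{cor:lp}).
\end{enumerate}

Our estimators evaluate the gradient of the objective at the \emph{predicted} response instead of the observed one. This device is familiar from output-error identification~\cite{Landau}, and a similar update direction is used in Jacobian-free backpropagation~\cite{JFB}. When the unknown part of the objective is linear, our update reduces to those of~\cite{BPS,LWCM}. The analysis is related to that of generalized linear models in~\cite{KKKS,JN}, and a square-root dependence on the model error appears for single-index models in~\cite{GGKS}. A quadratic gap between efficient and inefficient learners is known for noisy halfspaces in the statistical query and low-degree models~\cite{DDKWZ}. Our lower bounds are instead reductions, in the tradition of~\cite{PV,KV}, and apply to all polynomial-time algorithms.

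Section~\ref{sec:model} sets up the model and states the main theorem. Section~\ref{sec:erm} examines empirical loss minimization. Section~\ref{sec:upper} develops the estimators, and Sections~\ref{sec:lower} and~\ref{sec:well} prove the lower bounds.

\medskip
\paragraph{\bf Notation}
We write $\|\cdot\|$ for the Euclidean norm and the induced operator norm, $\Pi_C$ for the projection onto a closed convex set $C$, $e_l$ for the $l$-th unit vector and $\mathbb I$ for the identity matrix. A vector field $G$ is $\gamma$-strongly monotone if $\inner{G(x)-G(x')}{x-x'}\ge\gamma\|x-x'\|^2$ on its domain. All maps are assumed measurable.

\section{Inverse Optimization under Imperfect Information}\label{sec:model}

Under the hypothesis $\theta\in\Theta$, the agent responds to a signal $s$ with a solution $x_\theta(s)\in\X(s)$ of
\begin{equation}\label{eq:vi}
\inner{G_\theta(s,x_\theta(s))}{x-x_\theta(s)}\ge0\qquad\forall x\in\X(s).
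\end{equation}
If $G_\theta=\nabla_xF_\theta$ for a convex objective $F_\theta$, this says that $x_\theta(s)$ minimizes $F_\theta(s,\cdot)$ over $\X(s)$. If $G_\theta$ stacks the gradients of several players, it describes a Nash equilibrium.

\begin{As}[Affine hypotheses]\label{as:model}
Each $\X(s)\subseteq\R^n$ is non-empty, convex and compact with diameter at most $D$. The search space $\Theta\subseteq\R^d$ is closed and convex with diameter at most $R$. Moreover,
\[
G_\theta(s,x)=G_0(s,x)+\Phi(s,x)\theta
\]
is continuous in $x$, with $\|\Phi(s,x)\|\le L$ and $\|G_\theta(s,x)\|\le B$ for all $x\in\X(s)$ and $\theta\in\Theta$.
\end{As}

\begin{Ex}[Quadratic hypotheses]\label{ex:quad}
The objectives $F_\theta(s,x)=\inner{x}{Q_{xx}x+Q_{xs}s+q}$ of~\cite{MSHK}, with $\theta=(Q_{xx},Q_{xs},q)$ and $Q_{xx}$ symmetric, satisfy Assumption~\ref{as:model} when the signals, decisions and parameters range over bounded sets. So do linear combinations of fixed smooth basis functions.
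\end{Ex}

The observer has $N$ independent copies $(s_i,y_i)$ of a signal and a measured response $(s,y)$, which may be infeasible. We call $\xb(s)\Let\EE[y\mid s]$ the \emph{mean response}, and we assume throughout that $\EE\dist(\xb(s),\X(s))^2<\infty$ and
\[
\EE\big[\|y-\xb(s)\|^2\,\big|\,s\big]\le\sigma^2 .
\]
The distribution of the noise $y-\xb(s)$ is unknown and may depend on $s$.

\begin{Def}[Predictability risk]
The risk of a possibly randomized predictor $\wh x$ is
\[
\risk(\wh x)\Let\EE\|\wh x(s)-\xb(s)\|^2=\EE\|\wh x(s)-y\|^2-\EE\|\xb(s)-y\|^2 .
\]
If $\wh x$ is computed from the training samples, $\EE\risk(\wh x)$ also averages over these samples.
\end{Def}

The risk is thus the out-of-sample predictability loss in excess of its unavoidable part. For a rational agent with model $\theta^\star$ and centered measurement noise we have $\xb=x_{\theta^\star}$, and the risk is the error in predicting the agent's exact decisions. Model uncertainty means that $\min_\theta\risk(x_\theta)>0$.

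\begin{Def}[Normalized problems]
For $\gamma\in(0,1]$ and $\sigma,\nu\in[0,1]$, the class $\cP(d,\gamma,\sigma,\nu)$ consists of all problems with $D,R,L,B\le1$ and noise level $\sigma$ in which every $G_\theta(s,\cdot)$ is $\gamma$-strongly monotone, $\xb(s)\in\X(s)$, and $\risk(x_\theta)\le\nu^2$ for some $\theta\in\Theta$. We assume that $\Theta$ has non-empty interior and denote by $R_0$ the radius of a ball contained in it.
\end{Def}

An estimator may evaluate $G_0$ and $\Phi$, project onto $\Theta$ and $\X(s)$, and solve~\eqref{eq:vi}. For convex quadratic programs over polytopes with $\Theta$ a ball, which include all our hard instances, these operations take polynomial time. Real-valued samples are read and generated to polynomially many bits, which changes the probabilities below by negligible amounts. An estimator is \emph{proper} if it outputs some $\wh\theta\in\Theta$ and predicts $x_{\wh\theta}$.

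\begin{Thm}[Square-root law]\label{thm:main}
Define
\[
\varphi\Let\min\Big\{1,\ \frac1\gamma\Big(\nu+\frac{\sigma}{\sqrt N}\Big)+\frac1N\Big\}.
\]
The following statements hold for the worst-case expected risk over $\cP(d,\gamma,\sigma,\nu)$.
\begin{enumerate}[label=\rm(\roman*)]
\item A proper polynomial-time estimator attains $O\big(d^4\log^2(2N/(\gamma R_0))\big)\,\varphi$. If $\sigma=1$, a proper polynomial-time estimator attains $14\,\varphi$.
\item Unless $\mathrm{NP}=\mathrm{RP}$, no proper polynomial-time estimator attains $10^{-8}d^{-7}\varphi$ for all large $d$.
\item Under the LPN assumption (Assumption~\ref{as:lpn}), no polynomial-time estimator of any kind attains $10^{-8}d^{-4}\varphi$ for all large $d$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, the parameters $N,\gamma,\sigma,\nu$ are arbitrary rational functions of the index $d$ that are computable in time polynomial in $d$, with $N$ polynomially bounded. The hard instances have $R_0=1/2$.
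\end{Thm}

Here ``rational'' refers to the values of the parameters. Since $N$, $1/\gamma$, $1/\sigma$ and $1/\nu$ may be arbitrarily large powers of $d$, the polynomial factors do not affect the exponents in $\varphi$. For example, with $\gamma=\sigma=1$ and $\nu=0$, no polynomial-time estimator guarantees $d^{C}N^{-1/2-\delta}$ for any constants $C,\delta>0$. Part~(i) is proved in Section~\ref{sec:upper}, and parts~(ii) and~(iii) in Section~\ref{sec:lower}.

\section{Empirical Loss Minimization}\label{sec:erm}

We first record what can be achieved without limits on computation. The proof is the standard one for least squares.

\begin{Prop}[Exhaustive search]\label{prop:erm}
Consider a problem in $\cP(d,\gamma,\sigma,\nu)$ whose noise $w=y-\xb(s)$ satisfies $\EE[e^{\inner uw}\mid s]\le e^{\|u\|^2/2}$ for all $u$. If $\wh\theta$ minimizes $\sum_i\|x_\theta(s_i)-y_i\|^2$ over a maximal $\gamma/\sqrt N$-separated subset $\Theta_0$ of $\Theta$, then
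\[
\EE\risk(x_{\wh\theta})\le8\nu^2+\frac{8+16d\log(1+2\sqrt N/\gamma)}{N}.
\]
\end{Prop}

\begin{proof}
Strong monotonicity and~\eqref{eq:vi} give $\|x_\theta(s)-x_{\theta'}(s)\|\le\|\theta-\theta'\|/\gamma$. Hence $\min_{\Theta_0}\risk(x_\theta)\le2\nu^2+2/N$. A volume argument gives $|\Theta_0|\le(1+2\sqrt N/\gamma)^d$. Set $Z(\theta)\Let\|x_\theta(s)-y\|^2-\|w\|^2$ and $\rho\Let\|x_\theta(s)-\xb(s)\|^2\le1$. Then $\EE[e^{-Z(\theta)/4}\mid s]\le e^{-\rho/8}\le1-\rho/16$, and so
\[
\EE\exp\Big(\tfrac N{16}\risk(x_\theta)-\tfrac14\textstyle\sum_iZ_i(\theta)\Big)\le1 .
\]
Summing over $\Theta_0$ and using Jensen's inequality yields $\frac N{16}\EE\risk(x_{\wh\theta})\le\frac14\EE\sum_iZ_i(\wh\theta)+\log|\Theta_0|$. Finally, $\EE\sum_iZ_i(\wh\theta)\le N\min_{\Theta_0}\risk(x_\theta)$ by the definition of $\wh\theta$.
\end{proof}

Convex losses behave differently. In Example~\ref{ex:quad}, noise with covariance $\Sigma$ adds the bias $\operatorname{tr}(Q_{xx}\Sigma)$ to the expected suboptimality loss $F_\theta(s,y)-\min_{x\in\X(s)}F_\theta(s,x)$. We now show that no other choice of convex loss avoids this problem. Call a loss $\ell_\theta(s,y)$ \emph{Fisher consistent} if, for every finitely supported distribution with $\xb=x_{\theta^\star}$ for some $\theta^\star\in\Theta$, every minimizer of $\EE\,\ell_\theta(s,y)$ has zero risk.

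\begin{Prop}[Inconsistency of all convex losses]\label{prop:convex}
Let $s\in\{e_1,e_2\}\subseteq\R^2$, let $\X(s)$ be the unit disk, and let $F_Q(s,x)=\frac12\inner{x}{Qx}-\inner sx$ with $\Theta=\{Q=Q^\top:\mathbb I\preceq Q\preceq3\mathbb I\}$. No real-valued loss that is continuous and convex in $Q$ is Fisher consistent.
\end{Prop}

\begin{proof}
Suppose that $\ell$ is such a loss, and write $x(Q)\Let Q^{-1}e_1$ and $f_y(Q)\Let\ell_Q(e_1,y)$. If both signals have positive probability, the true matrix is the only one with zero risk, so it minimizes the expected loss. Letting the probability of $e_2$ tend to zero shows that $Q$ minimizes $\EE_\pi f_y(\cdot)$ for every finitely supported law $\pi$ of $y$ with mean $x(Q)$.

At almost every interior point $Q$, all the functions $f_y$ with $y\in\mathbb Z^2$ are differentiable. At such a point, $\EE_\pi\nabla f_y(Q)=0$ for every $\pi$ on the grid $\{-j,\dots,j\}^2$, $j\ge2$, with mean $x(Q)$. One such $\pi$ has full support. Perturbing it shows that $y\mapsto\nabla f_y(Q)$ is annihilated by every signed measure on the grid that annihilates affine functions. This map is therefore affine, and
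\[
\nabla f_y(Q)=M_Q\,(y-x(Q))\qquad\forall y\in\mathbb Z^2
\]
for a linear map $M_Q$ from $\R^2$ to the symmetric matrices.

For every integer $j$, the locally Lipschitz functions $f_{jy}$ and $f_0+j(f_y-f_0)$ have the same gradient almost everywhere, so the latter is convex. Letting $j\to\pm\infty$ shows that $f_y-f_0$ is affine. Hence $M_Q$ equals a constant $M$ almost everywhere, and $f_0$ is smooth in the interior with gradient $-Mx(Q)$. Its Hessian $H\mapsto MQ^{-1}Hx(Q)$ is self-adjoint, has the same range as $M$, and vanishes at $uu^\top$ for $u\perp x(Q)$. The range of $M$ is thus orthogonal to $uu^\top$. As $Q$ varies, $u$ takes three pairwise non-parallel directions, and the corresponding matrices $uu^\top$ span all symmetric $2\times2$ matrices. Therefore $M=0$, and all $f_y$ with $y\in\mathbb Z^2$ are constant. If $s=e_1$ and $y\in\mathbb Z^2$ almost surely, every $Q$ then minimizes the expected loss, a contradiction.
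\end{proof}

\section{Polynomial-Time Inverse Optimization}\label{sec:upper}

Suppose that the current model $\theta'$ predicts $\wh x=x_{\theta'}(s)$, that the true model $\theta$ is $\gamma$-strongly monotone, and that $\xb(s)=x_\theta(s)$. Then~\eqref{eq:vi}, applied to both models, gives
\[
\inner{G_{\theta'}(s,\wh x)}{\wh x-\xb(s)}\le0\qquad\text{and}\qquad\inner{G_\theta(s,\wh x)}{\wh x-\xb(s)}\ge\gamma\|\wh x-\xb(s)\|^2 .
\]
The difference of the left-hand sides is linear in $\theta-\theta'$. It is also linear in $\xb(s)$, so replacing $\xb(s)$ with $y$ causes no bias. Hence $\Phi(s,\wh x)^\top(\wh x-y)$ points, on average, from $\theta'$ towards $\theta$, by an amount that dominates the prediction error. In general this vector is not the gradient of a loss, so Proposition~\ref{prop:convex} does not apply.

\subsection{A Dimension-Free Estimator}

We use the following bound~\cite{Zinkevich}. If $z_{i+1}=\Pi_C(z_i+\alpha_ig_i)$ with non-increasing step sizes $\alpha_i>0$, then
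\begin{equation}\label{eq:ogd}
\sum_{i=1}^N\inner{g_i}{z-z_i}\le\frac{\operatorname{diam}(C)^2}{2\alpha_N}+\frac12\sum_{i=1}^N\alpha_i\|g_i\|^2\qquad\forall z\in C.
\end{equation}

\begin{Def}[Approximate responses]
An \emph{$\eps$-response} of $\theta$ to $s$ is a point $\wh x\in\X(s)$, drawn with fresh randomness, such that $\EE\inner{G_\theta(s,\wh x)}{\wh x-x}\le\eps$ for all $x\in\X(s)$.
\end{Def}

The exact solution $x_\theta(s)$ is a $0$-response. By~\eqref{eq:ogd}, a uniformly random iterate among $J$ projected steps along $-G_\theta(s,\cdot)$ with step size $D/(B\sqrt J)$ is a $BD/\sqrt J$-response, even if $G_\theta$ is not monotone; see also~\cite{EVI}.

Starting from any $\theta_1\in\Theta$, the observer computes for $i=1,\dots,N$ an $\eps$-response $\wh x_i$ of $\theta_i$ to $s_i$ and sets
\begin{equation}\label{eq:alg}
g_i\Let\Phi(s_i,\wh x_i)^\top(\wh x_i-y_i),\qquad\theta_{i+1}\Let\Pi_\Theta(\theta_i+\alpha_ig_i),\qquad\alpha_i\Let R\Big(2\sum_{j\le i}\|g_j\|^2\Big)^{-1/2}.
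\end{equation}
These are the adaptive step sizes of~\cite{SM}, and no step is taken while the sum vanishes. The estimate $\wh\theta$ is drawn uniformly from $\theta_1,\dots,\theta_N$, and the prediction $\wh x(s)$ is an $\eps$-response of $\wh\theta$. The update does not use $\gamma$, $\sigma$ or the model error.

\begin{Thm}[Predictability guarantee]\label{thm:sa}
Let Assumption~\ref{as:model} hold, fix $\theta\in\Theta$ and $\gamma>0$, and set $\kappa\Let RL/\gamma$. The estimator~\eqref{eq:alg} satisfies
\begin{equation}\label{eq:bound}
\EE\risk(\wh x)\le\frac{4(\eps+\Delta)}{\gamma}+\frac{6\kappa\sigma}{\sqrt N}+\frac{8\kappa^2}{N}
\end{equation}
in each of the following cases.
\begin{enumerate}[label=\rm(\roman*)]
\item The fields $G_\theta(s,\cdot)$ are $\gamma$-strongly monotone, $\risk(x_\theta)\le\nu^2$, and $\Delta=2B\nu+\gamma\nu^2$.
\item We have $G_\theta=\nabla_xF_\theta$ with $F_\theta(s,\cdot)$ $\gamma$-strongly convex, $\xb(s)\in\X(s)$, and
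\[
\Delta=\EE\Big[F_\theta(s,\xb(s))-\min_{x\in\X(s)}F_\theta(s,x)\Big].
\]
\end{enumerate}
If $F_\theta(s,\cdot)$ in {\rm(ii)} is merely convex, then $\EE[F_\theta(s,\wh x(s))-F_\theta(s,\xb(s))]\le\eps+RL\sqrt{2(D^2+\sigma^2)/N}$.
\end{Thm}

\begin{proof}
Write $r\Let\EE\risk(\wh x)$, which is finite. Inequality~\eqref{eq:ogd} and the elementary bound $\sum_ic_i(\sum_{j\le i}c_j)^{-1/2}\le2(\sum_ic_i)^{1/2}$ give
\begin{equation}\label{eq:regret}
\sum_{i=1}^N\inner{g_i}{\theta-\theta_i}\le R\Big(2\sum_{i=1}^N\|g_i\|^2\Big)^{1/2}.
\end{equation}
Given $(\theta_i,s_i,\wh x_i)$, the response $y_i$ has mean $\xb(s_i)$. Therefore
\begin{align*}
\EE\inner{g_i}{\theta-\theta_i}&=\EE\inner{G_\theta(s_i,\wh x_i)-G_{\theta_i}(s_i,\wh x_i)}{\wh x_i-\xb(s_i)},\\
\EE\|g_i\|^2&\le L^2\big(\EE\|\wh x_i-\xb(s_i)\|^2+\sigma^2\big).
\end{align*}
Applying the definition of an $\eps$-response with $x=\Pi_{\X(s_i)}\xb(s_i)$ shows that
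\[
\EE\inner{G_{\theta_i}(s_i,\wh x_i)}{\wh x_i-\xb(s_i)}\le\eps+B\,\EE\dist(\xb(s),\X(s)).
\]
As $\theta_i$ is independent of $s_i$, the pair $(s_i,\wh x_i)$ for a uniformly random $i$ has the law of $(s,\wh x(s))$. Dividing~\eqref{eq:regret} by $N$ and using Jensen's inequality thus yields, with the argument $s$ suppressed,
\begin{equation}\label{eq:master}
\EE\inner{G_\theta(\wh x)}{\wh x-\xb}\le\eps+B\,\EE\dist(\xb,\X)+RL\sqrt{2(r+\sigma^2)/N}.
\end{equation}
In case~(i) we have $\dist(\xb,\X)\le\|x_\theta-\xb\|$. Strong monotonicity and~\eqref{eq:vi} imply
\begin{equation}\label{eq:minty}
\inner{G_\theta(\wh x)}{\wh x-\xb}\ge\gamma\|\wh x-x_\theta\|^2-B\|x_\theta-\xb\|\ge\frac\gamma2\|\wh x-\xb\|^2-\gamma\|x_\theta-\xb\|^2-B\|x_\theta-\xb\|.
\end{equation}
In case~(ii) the distance term vanishes, and
\[
\inner{G_\theta(\wh x)}{\wh x-\xb}\ge F_\theta(\wh x)-F_\theta(\xb)+\frac\gamma2\|\wh x-\xb\|^2 .
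\]
With $\gamma=0$ and $r\le D^2$, this proves the last assertion. In both cases~\eqref{eq:master} becomes
\[
\frac\gamma2r\le\eps+\Delta+RL\sigma\sqrt{2/N}+RL\sqrt{2r/N}.
\]
The last term is at most $\gamma r/4+2R^2L^2/(\gamma N)$, and~\eqref{eq:bound} follows.
\end{proof}

Case~(i) allows arbitrary model error and biased measurements. Case~(ii) covers bounded rationality: if the agent's decisions are feasible and $\delta$-suboptimal and the measurement noise is centered, then $\Delta\le\delta$ by Jensen's inequality. Under centered noise alone we have $\Delta=0$, and the risk tends to zero when $\eps$ does.

For normalized problems with $\sigma=1$ and $\eps=0$, the bound~\eqref{eq:bound} is at most $14(\nu+N^{-1/2})/\gamma$ whenever $\gamma\sqrt N\ge1$. The risk never exceeds $1$, so this proves the second claim of Theorem~\ref{thm:main}(i).

\begin{Rem}[Non-parametric hypotheses]
The proof of Theorem~\ref{thm:sa} remains valid if $\Theta$ is a ball in a Hilbert space, and it needs convexity only for the comparison model $\theta$. One may thus search over a ball of objectives in a reproducing kernel Hilbert space with bounded gradients. Every iterate then defines a gradient field, and no non-convex problem has to be solved. This avoids the two difficulties of kernel methods pointed out in~\cite[Section~7.2]{MSHK}.
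\end{Rem}

The median device of~\cite{NY} turns Theorem~\ref{thm:sa} into a guarantee with high confidence.

\begin{Cor}[Out-of-sample guarantee]
Let $\beta\in(0,1)$, run~\eqref{eq:alg} on $J=\lceil72\log(1/\beta)\rceil$ disjoint blocks of samples of equal size, and let $\bar r$ be the bound~\eqref{eq:bound} for one block. Given $s$, return that one of the $J$ predictions which is the center of the smallest ball containing more than half of them. With probability at least $1-\beta$, this predictor has risk at most $216\,\bar r$.
\end{Cor}

\begin{proof}
Call a run good if its risk is at most $4\bar r$. By the inequalities of Markov and Hoeffding, at least $2J/3$ runs are good with probability at least $1-\beta$. Let $\rho$ be the radius of the smallest ball around $\xb(s)$ that contains more than half of the predictions. The selected ball has radius at most $2\rho$ and meets this ball, so the returned point is within $3\rho$ of $\xb(s)$. At least $J/6$ good predictions are at distance at least $\rho$ from $\xb(s)$. Hence $\rho^2$ is at most $6/J$ times the sum of the squared errors of the good runs, and $\EE\rho^2\le24\bar r$.
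\end{proof}

\subsection{A Cutting Plane Estimator}

The term $\kappa^2/N$ in~\eqref{eq:bound} is too large when both $\sigma$ and $\gamma$ are small. It can be reduced by using the same vectors as cuts. The following theorem completes the proof of Theorem~\ref{thm:main}(i).

\begin{Thm}[Small noise and small curvature]\label{thm:cut}
Let $T\Let\lceil4d^2\log(2\sqrt N/(\gamma R_0))\rceil$. A proper polynomial-time estimator attains expected risk $O(T^2)\,\varphi$ on $\cP(d,\gamma,\sigma,\nu)$.
\end{Thm}

\begin{proof}
The claim is trivial if $N\le T$. Otherwise form $T+1$ disjoint batches of $N_0\Let\lfloor N/(T+1)\rfloor$ samples, and write $\wh\EE_t$ for the average over batch $t$. Run $T$ steps of the ellipsoid method~\cite{GLS}, starting from a unit ball that contains $\Theta$. If the center $\theta_t$ lies outside $\Theta$, cut with a hyperplane that separates it from $\Theta$. Otherwise call step $t$ \emph{productive}, compute
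\[
g_t\Let\wh\EE_t\big[\Phi(s,x_{\theta_t}(s))^\top(x_{\theta_t}(s)-y)\big],
\]
and keep the halfspace $\{\theta':\inner{g_t}{\theta'-\theta_t}\ge0\}$, stopping if $g_t=0$. Output the productive center with the smallest empirical predictability loss on the last batch. Below, $t$ ranges over productive steps.

Fix $\theta$ with $\risk(x_\theta)\le\nu^2$ and set $\zeta\Let\gamma/\sqrt N$. Each step multiplies the volume by at most $e^{-1/(2d+2)}$. Unless the method stops early, it therefore discards a point of $\theta+\zeta(\Theta-\theta)\subseteq\Theta$, which can only happen in a productive step. In either case some $t$ satisfies
\begin{equation}\label{eq:goodstep}
\inner{g_t}{\theta-\theta_t}\le\zeta\|g_t\| .
\end{equation}
Define
\[
\wh r_t\Let\wh\EE_t\|x_{\theta_t}-\xb\|^2,\qquad\wh\nu_t\Let\wh\EE_t\|x_\theta-\xb\|,\qquad\xi_t\Let\wh\EE_t\big[\Phi(s,x_{\theta_t})^\top(y-\xb)\big].
\]
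Given the earlier batches, $\EE\wh\nu_t\le\nu$ and $\EE\|\xi_t\|\le\sigma/\sqrt{N_0}$. By~\eqref{eq:vi} and~\eqref{eq:minty}, the left-hand side of~\eqref{eq:goodstep} is at least $\gamma\wh r_t/2-2\wh\nu_t-\|\xi_t\|$. The right-hand side is at most $\zeta\sqrt{\wh r_t}+\|\xi_t\|\le\gamma\wh r_t/4+\gamma/N+\|\xi_t\|$. Hence this step has $\wh r_t\le8(\wh\nu_t+\|\xi_t\|)/\gamma+4/N$. Bounding a maximum by a sum gives
\[
\EE\min_t\wh r_t\le\frac{8T}\gamma\Big(\nu+\frac\sigma{\sqrt{N_0}}\Big)+\frac4N .
\]
Let $r_t\Let\risk(x_{\theta_t})$. For $r>0$ and any real $z$ we have $(r-2z)_+\le(r-z)^2/r$. Given $\theta_t$, the variable $\wh r_t$ has mean $r_t$ and variance at most $r_t/N_0$. Thus $\EE(r_t-2\wh r_t)_+\le1/N_0$, and
\[
\EE\min_tr_t\le2\,\EE\min_t\wh r_t+T/N_0 .
\]
Similarly, given all the centers, $Z_t\Let\wh\EE_{T+1}[\|x_{\theta_t}-y\|^2-\|\xb-y\|^2]$ has mean $r_t$ and variance at most $(1+4\sigma^2)r_t/N_0\le5r_t/N_0$. The output minimizes $Z_t$, so its expected risk is at most
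\[
2\,\EE\min_tZ_t+5T/N_0\le2\,\EE\min_tr_t+5T/N_0 .
\]
The claim follows from the last three displays, $N_0\ge N/(2T+2)$, and the fact that the risk is at most $1$.
\end{proof}

\section{Intractability of Better Predictions}\label{sec:lower}

All hard instances have $n=d$ and the objectives
\begin{equation}\label{eq:proj}
F_\theta(s,x)=\frac\gamma2\|x\|^2-\inner\theta x,\qquad\Theta=\{\theta:\|\theta\|\le1/2\}.
\end{equation}
The feasible sets are polytopes in the ball of radius $1/2$, described by linear systems of polynomial size with auxiliary variables. Thus $D,R,L,B\le1$. The noise is either absent or Gaussian with known covariance. We set $\lambda\Let d-1\ge9$ and write $x=(x_1,x')\in\R\times\R^\lambda$.

The term $1/N$ in $\varphi$ is unavoidable for any estimator. To see this, let $\X(s)=[-1/4,1/4]\times\{0\}$ for a signal of probability $1/(2N)$, let $\X(s)=\{0\}$ otherwise, and let $\theta=\pm e_1/2$. With probability at least $1/2$ the rare signal is not observed, so the expected risk is at least $1/(64N)$ for one of the two signs.

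Set $\omega\Let\max\{\nu,\sigma/\sqrt N\}$. If $\min\{1,\omega/\gamma\}\le1/N$, then $\varphi\le3/N$, and the bound just given rules out the guarantees in Theorem~\ref{thm:main}(ii) and~(iii). We may therefore assume that $\min\{1,\omega/\gamma\}>1/N$, in which case $\varphi\le3\min\{1,\omega/\gamma\}$.

\subsection{Threshold Polytopes}

We construct polytopes of length $a$ and width of order $\eta\ll a$. The long coordinate of the optimal decision reports the outcome of a test on $\theta$. Only the short coordinates explain that outcome, and imperfect information hides them.

\begin{Lem}[Threshold polytopes]\label{lem:switch}
Let $\gamma\in[0,1]$, $a\in(0,1/4]$ and $\eta>0$ satisfy $100\lambda\gamma a^2\le\eta\le a/\lambda$. Let $K\subseteq[-1,1]^\lambda$ be a polytope containing $0$, let $v^\star\in\{\pm1\}^\lambda$ and $b\in[0,\lambda]$, and define
\[
\X\Let\{t\,(a,\eta v):t\in[0,1],\ v\in K\},\qquad\theta\Let\frac1{4\lambda}\Big(-\frac{\eta b}a,\ v^\star\Big),\qquad h\Let\max_{v\in K}\inner{v^\star}v .
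\]
Then $\theta\in\Theta$, the polytope $\X$ lies in the ball of radius $1/2$, and every minimizer $x$ of~\eqref{eq:proj} over $\X$ satisfies the following.
\begin{enumerate}[label=\rm(\roman*)]
\item If $h\le b-1/8$, then $x=0$.
\item If $h\ge b+1/8$, then $x_1=a$. If also $v^\star\in K$, then $x=(a,\eta v^\star)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The norm bounds follow from $\eta b\le a$ and $a^2+\eta^2\|v\|^2\le2a^2$. The objective at $t(a,\eta v)$ equals
\[
\frac\gamma2t^2(a^2+\eta^2\|v\|^2)-t\,\psi(v),\qquad\psi(v)\Let\frac\eta{4\lambda}(\inner{v^\star}v-b).
\]
In case~(i) it is positive for $t>0$. In case~(ii) the optimal value is at most $\gamma a^2-\eta/(32\lambda)<-2\gamma a^2$. At a minimizer we thus have $\psi(v)>2\gamma a^2$, so the derivative in $t$ is negative and $t=1$. For $t=1$ the objective is separable in $v$. Its unique minimizer over $[-1,1]^\lambda$ is $v^\star$, because $\gamma\eta\le1/(4\lambda)$.
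\end{proof}

For the proof of Theorem~\ref{thm:main}, let $a$ be the largest power of $1/2$ not exceeding $\min\{1,\omega/\gamma\}^{1/2}/(100\lambda^2)$, and let $\eta\Let100\lambda\gamma a^2$. The conditions of Lemma~\ref{lem:switch} then hold, and
\begin{equation}\label{eq:scales}
\eta\le\frac\omega{100\lambda^3},\qquad a^2\ge\frac\varphi{1.2\cdot10^5\,\lambda^4}.
\end{equation}
From now on $K=K_s$ depends on the signal, while $v^\star$ and $b$ do not. Every signal that occurs will fall under case~(i) or~(ii), and we set $A(s)=0$ or $A(s)=1$ accordingly.

\begin{Lem}[Hiding the short coordinates]\label{lem:hide}
There is a law of $y$ given $s$ for which the problem belongs to $\cP(d,\gamma,\sigma,\nu)$ and $\xb_1(s)=aA(s)$. Moreover, $N$ training samples can be generated from the pairs $(s_i,A(s_i))$ alone, up to a total variation distance of $0.01$.
\end{Lem}

\begin{proof}
The point $y^\circ\Let(aA(s),0)$ is feasible and within distance $\eta\sqrt\lambda$ of $x_\theta(s)$. If $\omega=\nu$, let $y=y^\circ$. There is no noise, and $\risk(x_\theta)\le\lambda\eta^2\le\nu^2$.

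If $\omega=\sigma/\sqrt N$, let $y=x_\theta(s)+w$ with independent noise $w\sim\cN(0,\sigma^2\mathbb I/d)$, and generate $y^\circ+w$ instead. By Pinsker's inequality and~\eqref{eq:scales}, the total variation distance for $N$ samples is at most $\eta\sqrt{N\lambda d}/(2\sigma)\le0.01$.
\end{proof}

\subsection{Proper Estimators}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We reduce from the following NP-complete problem.

\begin{center}
\fbox{\parbox{0.85\linewidth}{{\centering\textsc{3-Satisfiability}\par}
\textbf{Instance.} A set of $J\le8\lambda^3$ clauses, each with three literals in $\lambda$ variables.\\
\textbf{Goal.} Decide whether some assignment $v^\star\in\{\pm1\}^\lambda$ satisfies all clauses.}}
\end{center}

Identify the literals with the vectors $\pm e_l$. Let the signal be uniform on the $J$ clauses and one additional symbol $\circ$. For a clause $s$, let $K_s$ be the convex hull of $0$ and its literals. Let $K_\circ=\{0\}$ and $b=1/2$. If $v^\star$ satisfies all clauses, then $A(s)=1$ for every clause and $A(\circ)=0$. These values do not depend on $v^\star$, so we can generate training samples by Lemma~\ref{lem:hide} and pass them to the estimator.

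By~\eqref{eq:scales}, the assumed guarantee is at most $a^2/(16(J+1))$. By Markov's inequality, with probability at least $0.74$ the output $\wh\theta=(\wh\theta_1,\wh\theta')$ has risk below $a^2/(4(J+1))$. In that event the first coordinate of $x_{\wh\theta}(s)$ differs from $aA(s)$ by less than $a/2$ for every signal.

For $s=\circ$ this forces $\wh\theta_1<\gamma a/2$. For a clause $s$ it means that $x\Let x_{\wh\theta}(s)=t(a,\eta v)$ with $t>1/2$ and $v\in K_s$. As $0$ is feasible, \eqref{eq:vi} gives $\inner{\wh\theta}x\ge\gamma\|x\|^2\ge\gamma t^2a^2$, and hence
\[
\eta\inner{\wh\theta'}v\ge\gamma ta^2-a\wh\theta_1>0 .
\]
Some literal of the clause therefore has a positive inner product with $\wh\theta'$. Thus $\sign(\wh\theta')$, with ties broken arbitrarily, satisfies all clauses. We accept only if this assignment is satisfying, which places \textsc{3-Satisfiability} in RP.
\end{proof}

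\subsection{Arbitrary Predictors}

To rule out predictors that do not come from a hypothesis, we use a standard cryptographic assumption~\cite{BFKL}. The algorithm of~\cite{BKW} breaks it in time $2^{O(\lambda/\log\lambda)}$, but no polynomial-time algorithm is known.

For a key $k\in\mathbb F_2^\lambda$, let $\Q_1$ be the law of the matrix $s=(Mk+e\mid M)\in\mathbb F_2^{\lambda\times(\lambda+1)}$. Here $M$ is uniform and the entries of $e$ are independent Bernoulli variables with mean $1/8$. Let $\Q_0$ be the uniform law on such matrices. We number the columns from $0$ to $\lambda$.

\begin{As}[LPN]\label{as:lpn}
For a uniformly random key, no randomized polynomial-time algorithm distinguishes polynomially many independent samples of $\Q_1$ from samples of $\Q_0$ with advantage $1/4$ for all large $\lambda$.
\end{As}

Let $f(s)$ be the fraction of ones in the vector $s\binom1k\in\mathbb F_2^\lambda$. By Hoeffding's inequality, $f\le1/4$ under $\Q_1$ and $f\ge3/8$ under $\Q_0$, each with probability at least $1-e^{-\lambda/32}$. Let $\overline\Q_1$ and $\overline\Q_0$ be the laws conditioned on these respective events.

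We encode $f$ by a standard relaxation of parity constraints, cf.~\cite{Yannakakis}. Reading the entries of $s$ as real numbers, let $U_s$ be the set of all $u\in[0,1]^\lambda$ for which there are $z_{jl}\in[0,1]$ with $z_{j0}=s_{j0}$ and
\begin{equation}\label{eq:xor}
|z_{j,l-1}-s_{jl}u_l|\le z_{jl}\le1-|1-z_{j,l-1}-s_{jl}u_l|\quad\forall\,1\le j,l\le\lambda,\qquad\sum_{j=1}^\lambda z_{j\lambda}\le\frac\lambda4 .
\end{equation}
Define
\[
K_s\Let\conv\big(\{0\}\cup\{2u-\mathbf 1:u\in U_s\}\big),\qquad v^\star\Let2k-\mathbf 1,\qquad b\Let\lambda-1/8 .
\]
Homogenizing~\eqref{eq:xor} gives a linear description of $\X(s)$ of polynomial size that does not involve the key.

\begin{Lem}[Parity polytopes]\label{lem:parity}
If $f(s)\le1/4$, then $v^\star\in K_s$ and $A(s)=1$. If $f(s)\ge3/8$, then $A(s)=0$.
\end{Lem}

\begin{proof}
Both bounds on $z_{jl}$ in~\eqref{eq:xor} are $1$-Lipschitz in $(z_{j,l-1},s_{jl}u_l)$ for the $1$-norm. At binary arguments both equal the sum of the arguments modulo $2$. If $f(s)\le1/4$, the partial parities under $k$ therefore certify that $k\in U_s$, so $h=\lambda$.

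For any $u\in U_s$, induction on $l$ shows that $z_{j\lambda}$ differs from the $j$-th entry of $s\binom1k$ by at most $\|u-k\|_1$. Hence $f(s)\le1/4+\|u-k\|_1$. If $f(s)\ge3/8$, it follows that $\inner{v^\star}{2u-\mathbf 1}=\lambda-2\|u-k\|_1\le\lambda-1/4$, and so $h\le b-1/8$.
\end{proof}

\begin{Lem}[From prediction to distinguishing]\label{lem:dist}
Let $0<p\le1/2$. For each key, consider a problem in which $A$ is Bernoulli with mean $p$, the signal has law $\overline\Q_A$ given $A$, and $\xb_1(s)=aA$. Suppose that $N$ training samples can be generated from samples of $\Q_1$ in polynomial time, up to a total variation distance of $0.02$. If a polynomial-time estimator has expected risk at most $pa^2/100$ for every key and all large $\lambda$, then Assumption~\ref{as:lpn} fails.
\end{Lem}

\begin{proof}
Given samples of $\Q_1$ or of $\Q_0$, generate training samples from them and run the estimator, stopping it at its time bound. Toss a fair bit $c$. Let $s$ be an unused input sample if $c=1$ and a fresh uniform matrix if $c=0$. Guess $1$ if $\wh x_1(s)\ge a/2$ and $0$ otherwise, and accept if the guess equals $c$.

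If the input comes from $\Q_0$, then $s$ is independent of $c$, and we accept with probability $1/2$. Suppose that it comes from $\Q_1$. A wrong guess entails a squared error of at least $a^2/4$. With exact samples, its probability given either value of $A$ is thus at most $0.04$. We therefore accept with probability at least $0.94-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $p=1/2$ and the responses of Lemma~\ref{lem:hide}. To generate a signal, draw $A$ and use an input sample if $A=1$ and a uniform matrix if $A=0$. By Lemmas~\ref{lem:hide} and~\ref{lem:parity}, the total variation error is at most $0.01+Ne^{-\lambda/32}$. As $10^{-8}d^{-4}\varphi\le a^2/200$ by~\eqref{eq:scales}, Lemma~\ref{lem:dist} applies.
\end{proof}

\begin{Cor}[Linear hypotheses]\label{cor:lp}
Let $\gamma=0$, let $\sigma\in(0,1]$ be rational and computable in time polynomial in $d$, and let $N$ be a polynomial in $d$. Under Assumption~\ref{as:lpn}, no polynomial-time estimator guarantees expected risk $1/3200$ for all large $d$. This holds even if the model is correct, the agent's optimal decisions are unique, and the noise is $\cN(0,\sigma^2\mathbb I/d)$.
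\end{Cor}

\begin{proof}
Repeat the previous proof with $a=1/4$ and any rational $\eta$ of polynomial length satisfying $0<\eta\le\sigma/(100\lambda^3\sqrt N)$. Use the Gaussian case of Lemma~\ref{lem:hide}.
\end{proof}

For linear programs the observer can thus find decisions of nearly optimal true cost, by the last assertion of Theorem~\ref{thm:sa}, but cannot predict the agent's decisions.

\section{Well-Conditioned Problems}\label{sec:well}

The polytopes of Section~\ref{sec:lower} become thinner as $N$ grows. One might hope for the rate $1/N$ once the forward problem is fixed and well-conditioned. We now show that this is not the case. Take $\gamma=\sigma=1$, $\nu=0$ and the parity polytopes with
\begin{equation}\label{eq:fixed}
a=\frac1{100\lambda^2},\qquad\eta=\frac1{100\lambda^3}.
\end{equation}
The Hessian is then the identity, and all coefficients of the constraints are ratios of integers bounded by a fixed polynomial in $d$. The forward problem does not depend on $N$.

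\begin{Thm}[Slow rate for a fixed forward problem]\label{thm:well}
Let $N$ be a polynomial in $d$. Under Assumption~\ref{as:lpn}, no polynomial-time estimator guarantees expected risk $10^{-8}d^{-4}N^{-1/2}$ for all large $d$, all $\theta\in\Theta$ and all signal distributions in the model~\eqref{eq:fixed} with $y=x_\theta(s)+w$ and independent noise $w\sim\cN(0,\mathbb I/d)$.
\end{Thm}

By comparison, Theorem~\ref{thm:sa} gives $O(N^{-1/2})$ in polynomial time, and Proposition~\ref{prop:erm} gives $O(d\log(2N)/N)$ by exhaustive search.

The proof makes the signals with $A=1$ rare, with probability of order $N^{-1/2}$. Their responses reveal the key to anyone who knows which samples they are. The reduction must therefore produce labels that are correlated with both the responses and the unknown key. It does so by adapting the technique of~\cite{ACPS} for encrypting key-dependent messages.

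\begin{Lem}[Key-dependent labels]\label{lem:mask}
Given a sample of $\Q_1$, a set $I\subseteq\{1,\dots,\lambda\}$ and bits $(c_l)_{l\in I}$, one can efficiently generate a matrix whose law is $\Q_1$ if $k_l=c_l$ for all $l\in I$, and $\Q_0$ otherwise.
\end{Lem}

\begin{proof}
For each $l\in I$ draw an independent uniform vector $\rho_l\in\mathbb F_2^\lambda$. Add $\rho_l$ to column $l$ and $c_l\rho_l$ to column $0$. Columns $1,\dots,\lambda$ of the resulting matrix $s$ are uniform and independent of $e$ and the $\rho_l$, while $s\binom1k=e+\sum_{l\in I}(c_l+k_l)\rho_l$. This vector equals $e$ if all the conditions hold and is uniform otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
Let $p\Let1/(4\sqrt N)$ and $\tau^2\Let1/d$. Draw $A$ with mean $p$ and $s\sim\overline\Q_A$. By Lemmas~\ref{lem:switch} and~\ref{lem:parity}, we have $y=A\,(a,\eta v^\star)+w$. Since $pa^2/100\ge10^{-8}d^{-4}N^{-1/2}$, it suffices by Lemma~\ref{lem:dist} to generate training samples with total variation error $o(1)$.

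Let $\mu$ be the law of $y=(y_1,y')$ under which $y_1\sim(1-p)\cN(0,\tau^2)+p\,\cN(a,\tau^2)$ and $y'\sim\cN(0,\tau^2\mathbb I)$ are independent. Let $q=q(y_1)$ be the posterior probability of the second mixture component, and define
\[
\Lambda\Let\exp\Big(\frac{\eta\inner{v^\star}{y'}}{\tau^2}-\frac{\lambda\eta^2}{2\tau^2}\Big),\qquad\overline\Lambda\Let\exp\Big(\frac{\eta\|y'\|_1}{\tau^2}-\frac{\lambda\eta^2}{2\tau^2}\Big).
\]
With respect to $\mu$, the true law $\PP$ of $(A,y)$ has density $q\Lambda$ on $\{A=1\}$ and $1-q$ on $\{A=0\}$. None of $\mu$, $q$ and $\overline\Lambda$ depends on the key.

To generate a sample, draw $y\sim\mu$. With probability $1-\min\{1,q\overline\Lambda\}$, output a uniform signal and set $A=0$. Otherwise include each index $l$ in $I$ independently with probability $1-\exp(-2\eta|y'_l|/\tau^2)$. Generate the signal by Lemma~\ref{lem:mask} from the conditions $v^\star_l=\sign(y'_l)$ for $l\in I$, and set $A=1$ if they all hold and $A=0$ if not. The label is used only in the analysis. Given $(A,y)$, the signal has law $\Q_A$. Given $y$, the conditions all hold with probability
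\[
\prod_{l:\,v^\star_l\ne\sign(y'_l)}\exp(-2\eta|y'_l|/\tau^2)=\Lambda/\overline\Lambda .
\]
Wherever $q\overline\Lambda\le1$, the simulated law $\PP'$ of $(A,y)$ therefore has density $q\Lambda$ on $\{A=1\}$ and $1-q\Lambda$ on $\{A=0\}$.

We compare $\PP$ and $\PP'$ in the squared Hellinger distance $H^2\Let\int(\sqrt{d\PP}-\sqrt{d\PP'})^2$. Let $E\Let\{\|y\|_\infty\le\tau\sqrt\lambda\}$. As $a\le\tau/\lambda$ and $\eta\le\tau/\lambda^2$, we have $q\le pe^{1/\sqrt\lambda}$ and $\overline\Lambda\le e^{1/\sqrt\lambda}$ on $E$. Since $\lambda\ge9$, both $q$ and $q\overline\Lambda$ are at most $2p\le1/2$ there. On $E$ the two densities thus agree for $A=1$, while for $A=0$,
\[
\big(\sqrt{1-q}-\sqrt{1-q\Lambda}\big)^2\le\frac{q^2(\Lambda-1)^2}{1-q}\le8p^2(\Lambda-1)^2 .
\]
Moreover, $\EE_\mu(\Lambda-1)^2=e^{\lambda\eta^2/\tau^2}-1=o(1)$. The complement of $E$ contributes at most $\PP(E^c)+\PP'(E^c)=e^{-\Omega(\lambda)}$ by the Gaussian tail bound. As $Np^2=1/16$ and $N$ is polynomial in $\lambda$, we obtain $NH^2=o(1)$. The total variation distance between the $N$-fold products is at most $\sqrt{NH^2}=o(1)$. Replacing $\Q_A$ with $\overline\Q_A$ adds at most $Ne^{-\lambda/32}=o(1)$, which completes the proof.
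\end{proof}

\begin{Rem}[Scope of the lower bounds]
Our bounds determine the dependence on $N$, $\sigma$, $\nu$ and $\gamma$, but not the optimal power of $d$. They are worst-case statements over feasible sets and signal distributions, and they do not exclude faster rates for particular sets such as boxes.
\end{Rem}

\end{document}
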